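\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\he}[1]{^{\{#1\}}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\area}{area}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

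\title[A length--area proof of sharp cellular parametrization]{A Length--Area Proof of the Sharp Cellular Parametrization Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp cellular parametrization and preparation theorems of Binyamini, Carmon and Novikov. It rests on one elementary estimate: if all fibers of a definable analytic hypersurface meet a fine grid in the same points, then these fibers are close to one another. The proof uses no hyperbolic geometry and no earlier result about complex cells.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

A complex cell is a tower $\cF_1\odot\cdots\odot\cF_\ell$ of points, discs and annuli, whose radii depend holomorphically on the preceding coordinates. Binyamini and Novikov introduced these cells in~\cite{BN19}. They showed that analytic hypersurfaces and their complements can be covered by images of complex cells, uniformly in families, and with polynomial bounds in the algebraic case.

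In~\cite{BCN}, Binyamini, Carmon and Novikov obtain polynomial bounds in the sharply o-minimal structures of~\cite{BNZ}. Their results are applied in~\cite{Carmon,BCNLE} to smooth parametrization, to preparation of real functions and to point counting. In this paper we give a simpler proof of their two main theorems. We first state these loosely. The exact statements, with the same hypotheses and bounds as in~\cite{BCN}, are Theorems~\ref{thm:cpt} and~\ref{thm:cprt}.

\begin{introthm}[Sharp Cellular Parametrization Theorem, \#CPT]
A complex cell containing $M$ analytic hypersurfaces, all definable in an o-minimal structure, is covered by finitely many definable holomorphic images of complex cells, each of which lies in or avoids each hypersurface. If the structure is sharply o-minimal and the data have format $F$ and degree $D$, then $\poly_F(M,D)$ maps of format $O_F(1)$ and degree $\poly_F(D)$ suffice.
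\end{introthm}

\begin{introthm}[Sharp Cellular Preparation Theorem, \#CPrT]
One can arrange that the $k$-th component of each of these maps is, up to sign, a power of $z_k$ plus a holomorphic function of $z_1,\dots,z_{k-1}$.
\end{introthm}

The proof in~\cite{BCN} has two parts. The first treats \emph{Weierstrass cells}, in which the hypersurfaces keep away from the boundary circles of the last fiber. It imports the refinement theorem and the clustering constructions of~\cite{BN19}, which rest on the hyperbolic \emph{fundamental lemmas} of that paper, and it uses a definable Remmert--Stein theorem. The second part reduces the general case to the first. It requires a further fundamental lemma, a maximum principle on the skeleton of a cell, the rotated Weierstrass polydiscs of~\cite{BN17}, and an auxiliary application of the first part inside each of these polydiscs.

None of these tools is needed here. Instead we prove an \emph{oscillation lemma} (Lemma~\ref{lem:osc}) by the classical length--area method (see~\cite{Ahlfors}). It applies directly to hypersurfaces whose projection to the base is ramified and not proper, and it reduces the second part above to one paragraph. The same lemma controls the relative positions of the sections of the hypersurfaces, so that the covering discs and annuli can be written down explicitly. Beyond textbook analysis and the basic properties of sharp o-minimality, the only result we quote is Rad\'o's theorem.

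Several ideas are retained from earlier work. From~\cite{BCN} we take the use of induction to remove an $\eps$-net, the treatment of discriminants one pair of hypersurfaces at a time, and the deduction of the \#CPrT from a weak form of the \#CPT. From~\cite{BN19} we take the power maps that remove monodromy and the idea of covering a fiber by Voronoi-type regions around the sections. The use of Rad\'o's theorem to extend a hypersurface is familiar from proofs of the Thullen--Remmert--Stein theorem. We do not treat the real variants discussed in~\cite[Appendix~A]{BCN}.

Section~\ref{sec:prelim} contains the definitions, the exact statements, an outline of the argument and the proof of the oscillation lemma. The main theorems are proved in Section~\ref{sec:proofs}. Appendix~\ref{sec:omin} covers o-minimal structures that are not sharp.

\begin{remark}[Asymptotic notation]
The symbol $O_F(1)$ denotes a quantity bounded in terms of $F$, and $\poly_F(\cdot)$ one bounded by a polynomial that depends only on $F$. Both may change from line to line. We call a set or a map \emph{tame} if it has format $O_F(1)$ and degree $\poly_F(D)$. We call a number \emph{moderate} if it is $\poly_F(M,D,\rho,1/\sigma)$, with the parameters of Theorem~\ref{thm:cpt}. Thus the bounds implicit in the word ``tame'' never depend on $M$, $\rho$ or $\sigma$. The length of a cell is at most its format, so we omit it from the notation.
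\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Sharply o-minimal structures}

In a sharply o-minimal structure~\cite{BNZ}, the definable sets are filtered by collections $\cS_{F,D}$ that increase with the \emph{format} $F$ and the \emph{degree} $D$. Maps are identified with their graphs, and $\C$ with $\R^2$. As in~\cite{BCN}, we fix such a structure with sharp cell decomposition. We use only the following two properties.
\begin{enumerate}
\item[(S1)] The zero locus in $\R^n$ of any real polynomial of degree $d$ is in $\cS_{n,d}$. A set defined from sets $X_i\in\cS_{F,D_i}$ by a first-order formula with $n$ variables has format $O_{F,n}(1)$ and degree $\poly_{F,n}(\sum D_i)$.
\item[(S2)] A tame set has $\poly_F(D)$ connected components, and each of them is tame.
\end{enumerate}
Property (S1) is proved in~\cite[Section~1]{BNZ}. Note that real constants may be used in formulas at no cost. Property (S2) holds because each component is a union of cells of a sharp cell decomposition.

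\subsection{Complex cells}

The definitions below are those of~\cite{BCN}.

\subsubsection{Cells and cellular maps}

A \emph{fiber} $\cF$ over a complex manifold $X$ is a family of subsets $\cF(z)\subset\C$, $z\in X$, of one of the forms
\begin{gather*}
*=\{0\},\qquad D(r)=\{|w|<|r|\},\qquad A(r_1,r_2)=\{|r_1|<|w|<|r_2|\},\\
D_\circ(r)=A(0,r),\qquad D_\infty(r)=A(r,\infty).
\end{gather*}
The \emph{radii} $r,r_1,r_2$ are nowhere vanishing holomorphic functions on $X$, with $|r_1|<|r_2|$. Each radius is \emph{inner} or \emph{outer} in the evident sense; the symbols $0$ and $\infty$ do not count as radii. We call the last three forms \emph{annular}, and write
\[
X\odot\cF=\{(z,w):z\in X,\ w\in\cF(z)\}.
\]
The only \emph{cell} of length $0$ is $\C^0$. A cell of length $\ell+1$ is a set $\cB\odot\cF$, where the \emph{base} $\cB$ is a cell of length $\ell$. Cells are connected complex manifolds. We say that a cell is in $\cS_{F,D}$ if the set and all its radii are.

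A holomorphic map $f:\cC\to\C^\ell$ on a cell of length $\ell$ is \emph{cellular} if each $f_k$ depends only on $z_1,\dots,z_k$, and $\partial f_k/\partial z_k$ vanishes nowhere whenever the $k$-th fiber is not $*$. Cellular maps are immersions and are closed under composition. Such a map is \emph{prepared in the $k$-th variable} if
\[
f_k=\pm z_k^{q}+g(z_1,\dots,z_{k-1}),\qquad q\in\Z\setminus\{0\},
\]
and is a \emph{translate} in that variable if $f_k=z_k+g(z_1,\dots,z_{k-1})$. It is \emph{prepared} if it is prepared in every variable. A bound on the complexity of a cellular map includes the same bound for its domain.

\subsubsection{Extensions and cellular covers}

For $0<\delta<1$, the fiber $\cF^\delta$ is obtained from $\cF$ by multiplying the inner radius by $\delta$ and dividing the outer radius by $\delta$. The \emph{extension} $(\cB\odot\cF)^\delta$ is $\cB^\delta\odot\cF^\delta$. It is defined when $\cB^\delta$ is defined and $\cF$ continues to a fiber over $\cB^\delta$. For $\rho>0$, the extension $\cC\he\rho$ is defined in the same way, with
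\[
\frac1\delta=\frac{\pi+\sqrt{\pi^2+\rho^2}}{\rho}\quad\text{for discs},\qquad
\frac1\delta=e^{\pi^2/(2\rho)}\quad\text{for annular fibers}.
\]
A smaller $\rho$ gives a larger extension. The formulas have the following consequences.
\begin{enumerate}
\item[(E1)] In both cases $1/\delta\ge1+3/\rho$.
\item[(E2)] If $\rho\le1$, then $1/\delta\le8/\rho$ for discs and $1/\delta\le2^{8/\rho}$ for annular fibers.
\item[(E3)] If $\rho\le1$ and $\cC\he{\rho/3}$ is defined, then $(\cC\he\rho)^{1/2}\subset\cC\he{\rho/3}$.
\end{enumerate}

A \emph{cellular cover} is a finite family of cellular maps $f_j:\cC_j\he\sigma\to\cC\he\rho$ such that $\cC\subset\bigcup_jf_j(\cC_j)$. A map is \emph{compatible} with a set $Z$ if its image lies in $Z$ or avoids $Z$.

\subsubsection{Sharp cellular parametrization}

These are the results of~\cite{BCN} that we prove.

\begin{theorem}[\#CPT]\label{thm:cpt}
Let $\rho,\sigma>0$. Suppose that the cell $\cC\he\rho$ and the analytic hypersurfaces $Z_1,\dots,Z_M\subset\cC\he\rho$ are in $\cS_{F,D}$. Then there is a cellular cover $\{f_j:\cC_j\he\sigma\to\cC\he\rho\}$ by $\poly_F(M,D,\rho,1/\sigma)$ prepared maps in $\cS_{O_F(1),\poly_F(D)}$, each compatible with every $Z_i$.
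\end{theorem}

\begin{theorem}[\#CPrT]\label{thm:cprt}
Let $\rho,\sigma>0$. Suppose that the cellular map $h:\cC\he\rho\to\C^\ell$ is in $\cS_{F,D}$. Then there is a cellular cover $\{g_j:\cC_j\he\sigma\to\cC\he\rho\}$ by $\poly_F(D,\rho,1/\sigma)$ maps in $\cS_{O_F(1),\poly_F(D)}$ for which every $h\circ g_j$ is prepared.
\end{theorem}

It is convenient to work with a class of sets that is closed under holomorphic pullback. A \emph{zero set} in a connected complex manifold $X$ is a set which, near each point of $X$, is the zero locus of one holomorphic function. It is empty, an analytic hypersurface, or all of $X$.

For $Y\subset X\times\C$ write $Y_z=\{v:(z,v)\in Y\}$. Let $U\subset\C$ be a domain and let $Y$ be a zero set in $X\times U$. Each $Y_z$ is then either $U$ or discrete. If $Y$ is tame, its discrete fibers have $\poly_F(D)$ points. The argument principle gives the following form of Hurwitz's theorem.
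\begin{enumerate}
\item[(H)] Any small disc around an isolated point of $Y_z$ meets $Y_{z'}$ for all $z'$ near $z$. If it meets each of these fibers in exactly one point, that point depends holomorphically on $z'$.
\end{enumerate}

\subsection{Outline of the proof of the \#CPT}

Both theorems follow quickly from the next proposition (see Section~\ref{sec:cprt}).

\begin{proposition}[Weak \#CPT]\label{prop:weak}
Theorem~\ref{thm:cpt} holds for arbitrary zero sets $Z_i$, with ``prepared'' replaced by the following condition: each $f_j$ is a translate in the last variable and is prepared in the variable before it, insofar as these variables exist.
\end{proposition}

We prove this by induction on the length, using a single estimate. For a zero set $Y\subset X\times U$, let $d_Y(z,z')$ be the Hausdorff distance between the closed sets
\[
Y_z\cup(\C\setminus U)\qquad\text{and}\qquad Y_{z'}\cup(\C\setminus U).
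\]
Adding $\C\setminus U$ allows points of the fibers to escape through $\partial U$. For $X'\subset X$, the \emph{oscillation} $\osc(Y;X')$ is the supremum of $d_Y(z,z')$ over $z,z'\in X'$.

\begin{lemma}[Oscillation lemma]\label{lem:osc}
Let $\cC^{1/2}$ be a cell, $U\subset D(2)$ a domain and $Y\subset\cC^{1/2}\times U$ a zero set, all of them tame. Let $0<\eps\le1$, and suppose that $Y_z\cap\eps\Z^2$ does not depend on $z\in\cC^{1/2}$. Then
\[
\osc(Y;\cC)\le\sqrt\eps\cdot\poly_F(D).
\]
\end{lemma}

For a cell $\cB\odot\cF$, the hypothesis of this lemma can always be arranged over $\cB$ by induction. In Step~1 we use the lemma to find circles around $\cF$ that the $Z_i$ never cross. In Step~2 we make the $Z_i$ unramified within these circles. In Step~3 the lemma shows that the ratios of differences of their sections are nearly constant. In Step~4 we can therefore choose discs and annuli by looking at a single fiber. In Step~5 we make these single-valued, and a last use of the lemma shows that they stay within the circles of Step~1.

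\subsection{Proof of the oscillation lemma}

We begin with a base of dimension one.

\begin{lemma}\label{lem:length-area}
Let $\cF\subset\C$ be a cell other than $*$, let $U\subset D(2)$ be a domain, and let $Y\subset\cF^{1/2}\times U$ be a definable zero set, with coordinates $(z,v)$. Suppose that each complex line $\{z=c\}$ or $\{v=c\}$ meets $Y$ in at most $N$ connected components, where $N\ge1$. Suppose also that the projection $E$ of $Y$ to $U$ has area at most $\alpha$, where $\alpha>0$. Then
\[
d_Y(z_0,z_1)\le9N\sqrt\alpha\qquad\text{for all }z_0,z_1\in\overline\cF\cap\cF^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\eta=9N\sqrt\alpha$. Let $v_0\in Y_{z_0}$ be such that the disc $\{|v-v_0|<\eta\}$ lies in $U$. By symmetry, it is enough to find a point of $Y_{z_1}$ in this disc.

Since $\pi\eta^2>\alpha$, we have $E\ne U$, so every $Y_z$ has at most $N$ points. Off a discrete subset, the curve $Y$ is therefore locally a graph $v=y(z)$. The sums below run over these branches, and are defined for all but countably many $z$. A line $\{v=c\}$ with $c\notin Y_{z_0}$ meets $Y$ in at most $N$ points. Hence, by change of variables,
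\[
\int_{\cF^{1/2}}\sum|y'(z)|^2\,dA(z)\le N\alpha.
\]
For any annulus $A(s,2s)\subset\cF^{1/2}$, the Cauchy--Schwarz inequality gives
\[
\int_{A(s,2s)}\sum|y'(z)|\,dA(z)\le(3\pi s^2N)^{1/2}(N\alpha)^{1/2}<4sN\sqrt\alpha.
\]
So $A(s,2s)$ contains a concentric circle, avoiding the exceptional values of $z$, along which $\int\sum|y'|\,|dz|<4N\sqrt\alpha$.

If $\cF=D(r)$, take this circle for $s=|r|$. If $\cF$ is annular, take two such circles, for $s=\max(|z_0|,|z_1|)$ and for $s=\frac12\min(|z_0|,|z_1|)$. In either case they bound a domain $\Omega\Subset\cF^{1/2}$ containing $z_0$ and $z_1$, and the set $\Gamma=\bigcup_{z\in\partial\Omega}Y_z$ has length less than $8N\sqrt\alpha$.

Now consider the circles $\{|v-v_0|=t\}$ with $0<t<\eta$. The values of $t$ for which the circle meets $\Gamma$ have measure less than $8N\sqrt\alpha$. Those for which it lies in $E$ have measure at most $\sqrt{\alpha/\pi}$, because a set of radii of measure $m$ sweeps out area at least $\pi m^2$. Hence one of these circles, say $T$, avoids $\Gamma$ and does not lie in $E$.

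The set of $v\in T$ for which $Y$ meets $\overline\Omega\times\{v\}$ is closed, by compactness. It is open in $T$ by (H), applied with the coordinates exchanged, because $Y$ avoids $\partial\Omega\times T$. It is not all of $T$, so it is empty. Thus $Y$ avoids $\overline\Omega\times T$. For the same reasons, the set of $z\in\Omega$ for which $Y_z$ has a point inside $T$ is closed and open in $\Omega$. It contains $z_0$, so it contains $z_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
We may assume $Y\ne\cC^{1/2}\times U$, so that some fiber $Y_z$ is finite. The projection $E$ of $Y$ to $U$ contains the same points of $\eps\Z^2$ as this fiber. So for some $N=\poly_F(D)$, the set $E$ contains at most $N$ points of $\eps\Z^2$ and meets each real line in at most $N$ intervals or points.

A union of $N$ intervals that contains $m$ multiples of $\eps$ has length at most $(m+N)\eps$. At most $5/\eps$ horizontal lines of the grid meet $D(2)$, and each of them therefore meets $E$ in length at most $2N\eps$. Let $m(x)$ be the number of these lines that contain a point of $E$ with real part $x$. The same bound, applied to vertical lines, gives
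\[
\area E\le\int_{-2}^2(m(x)+N)\,\eps\,dx\le\frac5\eps\cdot2N\eps\cdot\eps+4N\eps=14N\eps.
\]

It remains to show that $\area E\le\alpha$ implies $\osc(Y;\cC)\le\sqrt\alpha\,\poly_F(D)$. We use induction on the length, the case of length $0$ being trivial. Write $\cC=\cB\odot\cF$, and let $r$ be a radius of $\cF$, or $r=0$ if $\cF=*$. Join two points of $\cC$ by the chain
\[
(z,w),\quad(z,r(z)),\quad(z',r(z')),\quad(z',w').
\]
Lemma~\ref{lem:length-area} bounds $d_Y$ on the first and last links, which are trivial if $\cF=*$. For the middle link, apply the induction hypothesis to the pullback of $Y$ by the map $\cB^{1/2}\to\cC^{1/2}$, $z\mapsto(z,r(z))$. The triangle inequality finishes the proof.
\end{proof}

\section{Proofs of the \#CPT and \#CPrT}\label{sec:proofs}

We prove Proposition~\ref{prop:weak} by induction on the length. It is trivial in length $0$. Assume it in length $\ell$, and let $\cC=\cB\odot\cF$ have length $\ell+1$ and coordinates $(z,w)$. If $\cF=*$, the induction hypothesis for $\cB$ gives the result, so assume $\cF\ne*$. We may also assume $M\ge1$, $\rho\ge3$ and $\sigma\le1$. Fix $N=\poly_F(D)$, $N\ge1$, bounding the number of connected components of every fiber $(Z_i)_z$.

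\subsection{Refining the base}

Let $X$ denote the extension of $\cB$ currently in use. At first $X=\cB\he\rho$. We need a moderate number of tame cellular maps $f:\cE\he\sigma\to X\odot\cF\he\rho$, of the form required in Proposition~\ref{prop:weak} and compatible with the $Z_i$, such that the sets $f(\cE)$ cover $\cB\odot\cF$.

Suppose we are given a moderate number of tame zero sets in $X$, and $\tau>0$ with $1/\tau$ moderate. The induction hypothesis gives a cellular cover $\{\phi_j:\cB_j\he\tau\to X\}$ compatible with these sets. It is enough to solve the problem for the pullbacks of $\cF$ and the $Z_i$ by each $\phi_j$, and then compose with $\phi_j\times\mathrm{id}$. This composition preserves the required form, because $\phi_j$ is a translate in its last variable.

We call this operation \emph{refining the base}. After it, we keep the old names for the new base, its extension and all pulled-back objects. The bound $N$ remains valid. We shall refine at most $\ell+3$ times in succession, so the maps stay tame and their number stays moderate.

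\begin{lemma}\label{lem:flatten}
Let $U\subset D(2)$ be a tame domain, and let $\eta,\tau\in(0,1]$ have moderate inverses. Given a moderate number of tame zero sets $Y\subset X\times U$, we may assume after one refinement that $X=\cB\he\tau$ and that $\osc(Y;X)\le\eta$ for each of them.
\end{lemma}

\begin{proof}
Refine with extension $\{\tau/3\}$, using the zero sets $\{z:(z,p)\in Y\}$ for all given $Y$ and all $p\in U\cap\eps\Z^2$. Then $Y_z\cap\eps\Z^2$ is independent of $z$. By (E3) and Lemma~\ref{lem:osc}, we have $\osc(Y;\cB\he\tau)\le\sqrt\eps\,\poly_F(D)$. The polynomial is independent of $\eps$, since the complexity of the refining maps is independent of the number of zero sets. So an $\eps$ with moderate inverse suffices.
\end{proof}

\subsection{Step 1: Circles that avoid the hypersurfaces}

Let $U=A(1,1+3/\rho)$, and let $r$ be a radius of $\cF$. Substitute $w=r(z)v$ if $r$ is outer, and $w=r(z)/v$ if $r$ is inner. By (E1), this identifies $X\times U$ with an open subset of $X\odot\cF\he\rho$. Let $Y_{i,r}\subset X\times U$ correspond to $Z_i$. By Lemma~\ref{lem:flatten}, we may assume that
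\[
\osc(Y_{i,r};X)\le\eta:=\frac1{5MN\rho}\qquad\text{for all }i,r.
\]

Discard each $Z_i$ that now equals $X\odot\cF\he\rho$, since it imposes no condition. For the others, the identity theorem shows that some fiber of $Y_{i,r}$ is not $U$, and so has at most $N$ points. Every fiber then lies within $\eta$ of these points or of $\C\setminus U$. Thus the values of $|v|$ on all the $Y_{i,r}$ occupy a subset of $(1+1/\rho,1+2/\rho)$ of measure at most $2M\cdot N\cdot2\eta<1/\rho$. Choose $t$ in this interval and outside this subset, and put
\[
\cG=\cF^{1/t},\qquad W_i=Z_i\cap(X\odot\cG).
\]
The $Z_i$ avoid the boundary circles of $\cG$ over all of $X$. Hence every fiber of $W_i$ has at most $N$ points. Moreover $W_i$ is a zero set in $X\times\C$, except when $\cF=D_\circ$, in which case it is a zero set in $X\times\C^*$.

Append to the list of the $W_i$ the graphs
\begin{equation}\label{eq:graphs}
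\{w=p\,r(z)\},\qquad r\text{ a radius of }\cF,\quad p\in\eps\Z^2\cap D(2).
\end{equation}
Here $\eps\in(0,1]$ has moderate inverse and will be fixed in Step~5. One of these graphs is $W_0=\{w=0\}$.

\subsection{Step 2: Removing ramification}

Call a subset of $X\times\C$ \emph{unramified} if, locally over $X$, it is a finite union of disjoint graphs of holomorphic functions. We use Rad\'o's theorem (see~\cite{Cartan}): \emph{a continuous function on a complex manifold that is holomorphic off its zero locus is holomorphic.}

\begin{lemma}\label{lem:rado}
Let $T\subset X\times\C$ be a tame set containing $X\times\{0\}$, whose fibers are finite and locally uniformly bounded. Suppose that $T\cap(X\times\C^*)$ is a zero set in $X\times\C^*$. Then $T$ is unramified off a tame zero set $\Sigma\ne X$.
\end{lemma}

\begin{proof}
Let $n$ be the largest cardinality of a fiber, and let $\Sigma=\{z:\#T_z<n\}$. For $z\notin\Sigma$, take disjoint small discs around the $n$ points of $T_z$. Each disc meets all nearby fibers: this is trivial for the disc around $0$, and follows from (H) for the others. By maximality, a nearby fiber consists of exactly one point in each disc. Thus $X\setminus\Sigma$ is open, and $T$ is unramified over it. Put
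\[
\Delta(z)=\prod_{a,b\in T_z,\ a\ne b}(a-b)\quad\text{for }z\notin\Sigma,\qquad\Delta(z)=0\quad\text{for }z\in\Sigma.
\]
Let $z_k\to z$, with $z_k\notin\Sigma$ and $z\in\Sigma$. The $n$ points of $T_{z_k}$ stay bounded. Since $T$ is closed, they accumulate only on $T_z$, which has fewer than $n$ points. So the least distance between them tends to $0$, and $\Delta(z_k)\to0$. By Rad\'o's theorem $\Delta$ is holomorphic, and $\Sigma=\{\Delta=0\}$ is a nowhere dense zero set.

It follows that $z\in\Sigma$ if and only if, for every $s>0$, there are $z'$ and $a,b\in T_{z'}$ with $|z'-z|<s$ and $0<|a-b|<s$. Hence $\Sigma$ is tame.
\end{proof}

Apply the lemma to $T=W_0\cup W_i\cup W_j$ for every pair $i,j$. If $\cF=D_\infty$, first replace $T\setminus W_0$ by its image under $w\mapsto1/w$, so that the fibers are locally bounded. Refine the base using the resulting sets $\Sigma$. If the new base is mapped into one of them, its dimension has dropped, and we repeat this paragraph for it. After at most $\ell+1$ rounds, we may assume that all the sets $W_0\cup W_i\cup W_j$ are unramified.

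The intersection of $W_i$ with a connected local sheet of such a union is closed in the sheet, and is open in it by (H). So each $W_i$ is unramified, and local sheets of $W_i$ and $W_j$ either coincide or are disjoint. Let $\widetilde X$ be the universal cover of $X$. Over $\widetilde X$, each $W_i$ is the union of the graphs of at most $N$ holomorphic functions, which we call \emph{roots}. Two distinct roots differ at every point. The total number of roots is moderate, and it is at least two by~\eqref{eq:graphs}. These properties persist when the base is refined again.

\subsection{Step 3: Ratios of roots}

Put
\[
\lambda=\lceil24/\sigma\rceil,\qquad K=2^{\lambda+1},\qquad\tau=\frac\sigma{3N^3}.
\]
By (E2), the $\{\sigma/3\}$-extension changes radii by a factor of at most $\lambda$ for discs, and at most $K/2$ for annular fibers.

\begin{lemma}\label{lem:ratios}
After one more refinement, we may assume that $X=\cB\he\tau$ and that the following holds. Let $a,b,c$ be roots with $a\ne b$, let $\psi=(c-a)/(b-a)$, and let $K^{-3}\le R\le K^3$. Then, for all $x,x'\in\widetilde X$,
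\begin{equation}\label{eq:ratios}
|\psi(x)|\le R\quad\Longrightarrow\quad|\psi(x')-\psi(x)|\le R/10.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to obtain the bound $R/20$ for the $O(\lambda)$ values of $R$ that are powers of $2$. For each such $R$ and each triple $i,j,k$, let $Y$ be the set of $(z,v)\in X\times D(2)$ such that
\[
w_3-w_1=Rv\,(w_2-w_1)
\]
for some $w_1\in(W_i)_z$, $w_2\in(W_j)_z$, $w_3\in(W_k)_z$ with $w_1\ne w_2$. This set is tame and has at most $N^3$ points in each fiber. It is locally a finite union of graphs, so it is a zero set. By Lemma~\ref{lem:flatten}, we may assume that $X=\cB\he\tau$ and that all these sets have oscillation at most $\eta:=1/(40N^3)$.

All values of $\psi/R$ now lie within $\eta$ of a fixed set of at most $N^3$ points, or of $\C\setminus D(2)$. Suppose that $|\psi(x)|\le R$. The values of $|\psi-\psi(x)|/R$ on $\widetilde X$ form an interval containing $0$. Its intersection with $[0,1-\eta)$ is covered by $N^3$ intervals of length $2\eta$. So it is contained in $[0,1/20]$.
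\end{proof}

\subsection{Step 4: Covering the fiber}

Let $x\in\widetilde X$ and $w\in\C$ be such that $(x,w)$ lies over a point of $\cB\odot\cF$. We construct a \emph{piece} $e+\cP$, consisting of a holomorphic function $e$ and a fiber $\cP$ over $\widetilde X$, such that $w\in e(x)+\cP(x)$. Either the piece will be the graph of a root, or its extension $e+\cP\he{\sigma/3}$ will avoid all roots over every point of $\widetilde X$.

Fix in advance a set $P\subset\C^*$ of $O(\lambda^3)$ points such that the discs $\{|v-p|<|p|/(10\lambda)\}$, $p\in P$, cover $\{1/(2K)\le|v|\le2K\}$. For example, exponentiate a square grid of mesh $1/(20\lambda)$. Let $a$ be a root for which $d=|w-a(x)|$ is least. There are three cases.

\smallskip
\emph{Case 1: $d=0$.} Take the piece $a+*$.

\smallskip
\emph{Case 2: $d/(2K)\le|b(x)-a(x)|\le2Kd$ for some root $b\ne a$.} Let $v$ be the value of $(w-a)/(b-a)$ at $x$, and choose $p\in P$ with $|v-p|<|p|/(10\lambda)$. Take the piece
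\[
a+p(b-a)+D\Big(\frac{p(b-a)}{10\lambda}\Big),
\]
which contains $w$ over $x$. Suppose that a root $c$ meets its extension over some point $x'$. Then $\psi=(c-a)/(b-a)$ satisfies $|\psi(x')-p|<|p|/10$. By~\eqref{eq:ratios} with $R=2|p|$, we have $|\psi(x)-\psi(x')|\le|p|/5$. Hence
\[
|\psi(x)-v|<\tfrac25|p|<|v|.
\]
This says that $c(x)$ is nearer to $w$ than $a(x)$ is, a contradiction.

\smallskip
\emph{Case 3: neither of the above.} Every root $c$ is then either \emph{near}, meaning $|c(x)-a(x)|<d/(2K)$, or \emph{far}, meaning $|c(x)-a(x)|>2Kd$. Let $b_1$ be a near root farthest from $a$ at $x$, and $b_2$ a far root nearest to $a$ at $x$. Take the piece
\[
a+A\Big(K(b_1-a),\ \frac{b_2-a}K\Big).
\]
If $b_1=a$, this fiber has type $D_\circ$. If there is no far root, we put $b_2=\infty$, and it has type $D_\infty$. These cannot both occur, since there are at least two roots. The piece contains $w$ over $x$.

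When both radii are present, $|b_1-a|/|b_2-a|$ is less than $1/(4K^2)$ at $x$. By~\eqref{eq:ratios} it is less than $1/K^2$ everywhere, so the annulus is well defined over $\widetilde X$. The extension of the piece lies in $a+A(2(b_1-a),(b_2-a)/2)$. By~\eqref{eq:ratios} with $R=1$, we have throughout $\widetilde X$
\[
|c-a|\le1.1\,|b_1-a|\quad\text{for near }c,\qquad|b_2-a|\le1.1\,|c-a|\quad\text{for far }c.
\]
So the extension avoids all roots.

\smallskip
Each piece is determined by at most three roots and at most one point of $P$. Hence only a moderate number of pieces occur as $(x,w)$ varies.

\subsection{Step 5: From pieces to cells}

We remove the monodromy of the roots by a power map, as in~\cite[Section~2.6]{BN19}. Let $J$ be the set of annular coordinates of $X=\cB\he\tau$. Let $Q_\nu$ be the map that raises these coordinates to the power $\nu$ and fixes the others.

\begin{lemma}\label{lem:power}
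We have $\pi_1(X)=\Z^J$, and $Q_\nu:Q_\nu^{-1}(X)\to X$ is the connected covering associated with the subgroup $\nu\Z^J$. The set $\cB_\nu=Q_\nu^{-1}(\cB)$ is a cell with an extension $\cB_\nu\he{\nu\tau}\subset Q_\nu^{-1}(X)$, which is tame if $\nu=\poly_F(D)$.
\end{lemma}

\begin{proof}
Adjusting the moduli of the coordinates one at a time, while keeping their arguments, gives a homeomorphism from $X$ to a product of points, discs and annuli. So the projection $X\to(\C^*)^J$ is a homotopy equivalence, which proves the first sentence.

Let $r$ be a radius of an annular fiber of $\cB$. The first sentence, applied to the base of this fiber, shows that all winding numbers of $r\circ Q_\nu$ are divisible by $\nu$. So $r\circ Q_\nu$ has a holomorphic $\nu$-th root. Its graph is a connected component of $\{(\zeta,s):s^\nu=r(Q_\nu(\zeta))\}$, and is tame by (S2) if $\nu=\poly_F(D)$. These functions are the radii of the annular fibers of $\cB_\nu$. Their extension parameter $\delta$ becomes $\delta^{1/\nu}$, which turns $\{\tau\}$ into $\{\nu\tau\}$. A disc fiber $D(r)$ becomes $D(r\circ Q_\nu)$ and keeps its $\{\tau\}$-extension, which contains the $\{\nu\tau\}$-extension.
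\end{proof}

Fix a piece $e+\cP$. The group $\Z^J$ permutes the roots of each $W_i$. So the common stabilizer of the roots defining the piece has some index $\nu\le N^3$, and it contains $\nu\Z^J$. These roots therefore descend to $Q_\nu^{-1}(X)$. There they are tame, since their graphs are connected components of pullbacks of the $W_i$. Put $\cE=\cB_\nu\odot\cP$. Since $\nu\tau\le\sigma/3$, we obtain a tame cellular map
\[
f:\cE\he{\sigma/3}\to X\times\C,\qquad f(\zeta,u)=(Q_\nu(\zeta),\ u+e(\zeta)).
\]
It has the form required in Proposition~\ref{prop:weak}. By Step~4, each of these maps is compatible with every $W_i$, each set $f(\cE)$ meets $\cB\odot\cF$, and together these sets cover $\cB\odot\cF$. It remains to prove that
\begin{equation}\label{eq:inside}
f(\cE\he\sigma)\subset X\odot\cG.
\end{equation}
Indeed, $X\odot\cG$ lies in $X\odot\cF\he\rho$, and within it $Z_i$ coincides with $W_i$.

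Let $r$ be a radius of $\cF$, and let $\chi$ be the pullback of $w/r(z)$ by $f$. Since $f$ is compatible with the graphs~\eqref{eq:graphs}, the function $\chi$ takes each value in $\eps\Z^2\cap D(2)$ everywhere or nowhere. By (E3), Lemma~\ref{lem:osc} applies with $U=D(2)$ to the zero set $\{v=\chi\}$. It bounds the oscillation over $\cE\he\sigma$ by $\sqrt\eps\,\poly_F(D)$. We now fix $\eps$ so that this is less than $1/(2\rho)$. There is no circularity, because our bound on the complexity of $f$ does not depend on $\eps$.

Suppose first that $\chi$ takes a value of modulus $1$ on $\cE\he\sigma$. This value is at distance $1$ from $\C\setminus U$, so all values of $\chi$ on $\cE\he\sigma$ are within $1/(2\rho)$ of it. Since $t>1+1/\rho$, this gives $1/t<|\chi|<t$. Otherwise $|\chi|-1$ has constant sign on $\cE\he\sigma$, namely its sign at a point mapped into $\cB\odot\cF$. In both cases, $|\chi|<t$ if $r$ is outer, and $|\chi|>1/t$ if $r$ is inner. If $\cF=D_\circ$, we also need $w\ne0$ on the image, and this follows from compatibility with $W_0$. This proves~\eqref{eq:inside}, and with it Proposition~\ref{prop:weak}.\qed

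\subsection{Proof of the \#CPrT}\label{sec:cprt}

The argument here is that of~\cite[Section~3.3]{BCN}, which adapts~\cite[Section~8.2]{BN19}.

\begin{proof}[Proof of Theorem~\ref{thm:cprt}]
We use induction on the length, the case of length $0$ being trivial. Let $\cC=\cB\odot\cF$ have length $\ell+1$. If $\cF=*$, then $h$ is prepared in the last variable, and we apply the induction hypothesis to $(h_1,\dots,h_\ell)$. Otherwise, apply Proposition~\ref{prop:weak} to the two cells
\[
\cB\odot D(2)\odot\cF\qquad\text{and}\qquad\cB\odot D_\infty(1)\odot\cF,
\]
with coordinates $(z,u,w)$, and to the zero set $Z=\{u=h_{\ell+1}(z,w)\}$. Keep only the maps $f$ whose image lies in $Z$. For these, $g=(f_1,\dots,f_\ell,f_{\ell+2})$ satisfies
\[
h_{\ell+1}\circ g=f_{\ell+1}.
\]
The right side does not depend on the last variable, while $\partial h_{\ell+1}/\partial w\ne0$. So the last fiber of the domain of $f$ is $*$, and we delete it. If fiber number $\ell+1$ is not $*$, differentiating the identity in that variable shows that the corresponding derivative of $f_{\ell+2}$ vanishes nowhere. Hence $g$ is cellular. The identity also shows that $h\circ g$ is prepared in its last variable. The maps $g$ form a cellular cover, since for $(z,w)\in\cC$ the point $(z,h_{\ell+1}(z,w),w)$ lies in $Z$ and in one of the two cells.

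Finally, apply the induction hypothesis to the first $\ell$ components of each $h\circ g$, and pull back the last fiber. This prepares the first $\ell$ variables and leaves the last one prepared.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cpt}]
Apply Proposition~\ref{prop:weak}, and then apply Theorem~\ref{thm:cprt} to each of the resulting maps. Precomposition preserves compatibility with the $Z_i$.
\end{proof}

\appendix
\section{The general o-minimal setting}\label{sec:omin}

Let $\cS$ be any o-minimal expansion of the real field. For definable data, Theorems~\ref{thm:cpt} and~\ref{thm:cprt} hold with finite covers definable in $\cS$, as stated in Theorems~A and~B.

To see this, fix definable families that contain the data. Read ``tame'' as ``belonging to a definable family that depends only on the given families''. Read $\poly_F(D)$ as a constant depending only on these families, and ``moderate'' as ``bounded by a polynomial in $M,\rho,1/\sigma$ that depends only on these families''. A fixed formula with real parameters turns definable families into a definable family, and this replaces (S1). The exponents $\nu\le N^3$ give rise to only finitely many formulas. By cell decomposition~\cite[Chapter~3]{vdD}, the members of a definable family have boundedly many connected components, and these components belong to a single definable family. This replaces (S2). The proofs above use nothing else about $\cS$, so they apply unchanged.

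\end{document}
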